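\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\defi}{\equiv}

\title[Poissonian statistics in branching Brownian motion]
{A short proof of Poissonian statistics for the cluster-extrema of
branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arguin, Bovier and Kistler [\textit{Ann. Appl. Probab.} \textbf{22} (2012)
1693--1711] showed that the particles of branching Brownian motion which
lead their own cluster form, at large times, a randomly shifted Poisson
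point process with exponential density. Their proof rests on a description
of the genealogy of extremal particles, obtained by localizing their paths.
We give a short proof which uses neither the genealogy nor the paths. It
combines the classical limit theorem for the maximum with an elementary
fact: the density of the maximum, divided by the Gaussian density, is
nondecreasing. The argument treats all thinnings at once, and the theorem on
the genealogy follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

In branching Brownian motion (BBM), a particle starts at the origin and
moves as a standard Brownian motion. At rate one it is replaced by $k$
particles with probability $p_k$, and these repeat the same behavior
independently from their place of birth. We assume that
$\sum_{k\ge1}p_k=1$, $\sum_k kp_k=2$ and $\sum_k k^2p_k<\infty$. We write
$x_1(t),\dots,x_{n(t)}(t)$ for the positions at time $t$, so that
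$\E\, n(t)=\ee^t$, and $\F_t$ for the history up to time $t$. The maximal
displacement is $M(t)\defi\max_{k\le n(t)}x_k(t)$.

McKean \cite{mckean} observed that, for $u(0,\cdot)$ with values in $[0,1]$,
the function $u(t,y)=\E\prod_{k\le n(t)}u(0,y-x_k(t))$ solves the F-KPP
equation
\begin{equation}\label{kpp}
u_t=\tfrac12u_{yy}+\sum_{k\ge1}p_ku^k-u .
\end{equation}
Heaviside initial data give the law of $M(t)$. We take three classical facts
as our starting point. First, with
\begin{equation}\label{centering}
m(t)\defi\sqrt2\,t-\frac{3}{2\sqrt2}\log t,
\end{equation}
Bramson \cite{bramson78,bramson83} proved that there is a continuous
distribution function $\omega$ such that
\begin{equation}\label{wave}
\lim_{t\to\infty}\PP[M(t)-m(t)\le x]=\omega(x)\qquad\text{uniformly in }x.
\end{equation}
Second, for a constant $C>0$ (see \cite{bramson83,harris}),
\begin{equation}\label{tail}
1-\omega(x)=(C+o(1))\,x\,\ee^{-\sqrt2x}\qquad\text{as }x\to+\infty .
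\end{equation}
Third, as shown by Lalley and Sellke \cite{ls} (see \cite{kyprianou} for
general offspring laws), the \emph{derivative martingale} converges:
\begin{equation}\label{deriv}
Z(t)\defi\sum_{k\le n(t)}\bigl(\sqrt2\,t-x_k(t)\bigr)\,
\ee^{-\sqrt2(\sqrt2\,t-x_k(t))}\longrightarrow Z\in(0,\infty)
\qquad\text{a.s.}
\end{equation}

These facts say nothing about the relations between the leading particles.
Such relations are described by the time $Q_{ij}(t)$ at which the lines of
descent of particles $i,j\le n(t)$ separate, with $Q_{ii}(t)=t$. Arguin,
Bovier and Kistler \cite{abk11} proved that, for particles near $m(t)$, this
time is with high probability within $O(1)$ of $0$ or of $t$. The extremal
particles thus come in clusters of close relatives. In \cite{abk12} they
deduced that the maxima of the clusters converge to a randomly shifted
Poisson point process (PPP). The deduction is brief, and most of the work
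lies in \cite{abk11}, where the paths of extremal particles are confined by
several envelopes and pairs of confined paths are then counted with the help
of Brownian bridge estimates.

Other approaches have appeared since. A\"id\'ekon, Berestycki, Brunet and Shi
\cite{abbs} obtain the Poisson process from stopping lines, again after
controlling paths and branching times. In \cite{abk13} the full extremal
process is identified by means of an auxiliary Poisson process and of
Bramson's sharp two-sided estimates for \eqref{kpp}. For branching random
walks, Mallein \cite{mallein} recovers genealogical information from the
convergence of the full extremal process. For the planar Gaussian free field,
Biskup and Louidor \cite{bl} identify the Poisson law of the local maxima by
a soft invariance argument, taking the separation of near-maxima as an input.

The aim of this note is to derive the Poisson limit directly from
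\eqref{wave}--\eqref{deriv}. No barrier estimate, localization of paths or
count of pairs of particles is needed. They are replaced by a monotonicity
property of Gaussian maxima, which goes back to Ylvisaker \cite{ylvisaker}
and underlies the anti-concentration inequality of Chernozhukov, Chetverikov
and Kato \cite{cck}. Its proof takes a few lines and is included.
Section~\ref{results} states the results and explains the method,
Section~\ref{proofs} contains the proofs, and Section~\ref{open} lists two
questions.

\section{Main results}\label{results}

For $0<q<1$, the relation $Q_{ij}(t)\ge qt$ divides the particles at time
$t$ into classes. The \emph{$q$-thinning} $\Xi^{(q)}(t)$ of \cite{abk12}
is the point process formed by the largest value of $x_i(t)-m(t)$ in each
class. Almost surely, the classes are the sets of descendants of the
particles alive at time $qt$. So for $0<s<t$ and $k\le n(s)$, let $M_k(s,t)$
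be the maximal position at time $t$ of a descendant of $k$, and set
\begin{equation}\label{theta}
\Theta_{s,t}\defi\sum_{k\le n(s)}\delta_{M_k(s,t)-m(t)},
\qquad\text{so that}\qquad \Xi^{(q)}(t)=\Theta_{qt,t}.
\end{equation}
Let $\Xi^0$ be a point process which, conditionally on $Z$, is a
\[
\operatorname{PPP}\bigl(CZ\sqrt2\,\ee^{-\sqrt2x}\,\dd x\bigr),
\]
with $C$ as in \eqref{tail}. Point processes carry the vague topology. The
main theorem of \cite{abk12} is the following.

\begin{teor}[\cite{abk12}, Theorem 2]\label{main}
For every $0<q<1$, the process $\Xi^{(q)}(t)$ converges in law to $\Xi^0$ as
$t\to\infty$. Moreover, in law,
\begin{equation}\label{iterated}
\lim_{r_g\to\infty}\,\lim_{t\to\infty}\,\Xi^{(1-r_g/t)}(t)=\Xi^0 .
\end{equation}
\end{teor}

We prove it in a form that does not distinguish between early, intermediate
and late thinnings.

\begin{teor}\label{uniform}
As $\min\{s,t-s\}\to\infty$, the pair $(\Theta_{s,t},Z)$ converges in law to
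$(\Xi^0,Z)$. The numbers of points in any finite collection of half-lines
$(b,\infty)$ also converge in law, jointly with $Z$.
\end{teor}

The last assertion gives in particular the joint convergence of the first,
second, third, etc., largest points. The theorem on the genealogy, which is
the main input in \cite{abk12}, is now a consequence.

\begin{cor}[\cite{abk11}]\label{genealogy}
For every $y\in\R$,
\[
\lim_{r_d,r_g\to\infty}\ \sup_{t>r_d+r_g}
\PP\bigl[\exists\, i,j:\ x_i(t),x_j(t)>m(t)+y,\
Q_{ij}(t)\in(r_d,t-r_g)\bigr]=0 .
\]
\end{cor}

The method is to condition on $\F_s$, which makes the points of
$\Theta_{s,t}$ independent. Write $v_r(y)\defi\PP[M(r)>y]$. The conditional
probability that the $k$th point exceeds $x$, and the conditional mean number
of points exceeding $x$, are
\begin{equation}\label{intensity}
\rho_k(x)\defi v_{t-s}\bigl(m(t)+x-x_k(s)\bigr),\qquad
\Lambda_{s,t}(x)\defi\sum_{k\le n(s)}\rho_k(x).
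\end{equation}
The $\rho_k(x)$ turn out to be uniformly small, so it suffices to show that
$\Lambda_{s,t}(x)$ converges to
\begin{equation}\label{lambda}
\lambda(x)\defi CZ\ee^{-\sqrt2x}.
\end{equation}

The argument of Lalley and Sellke shows that $\ee^{-\Lambda_{s,t}(x)}$
converges to $\ee^{-\lambda(x)}$ \emph{weakly} in $L^2(\PP)$. To get strong
convergence, we only need an upper bound on the norm, that is, on
$\E\,\ee^{-2\Lambda_{s,t}(x)}$. Now doubling $\lambda$ is the same as
shifting $x$ by $(\log2)/\sqrt2$; this is the invariance under superposition
emphasized by Brunet and Derrida \cite{bd}. The next lemma provides one half
of this identity before the limit is taken, and that half is enough to bound
the second moment by a first moment.

\begin{lem}\label{doubling}
Let $0<a<(\log2)/\sqrt2$. For all sufficiently large $r$ and all $y\in\R$,
\begin{equation}\label{doublingeq}
v_r(y)\le2\,v_r(y+a)+v_{2r}\bigl(y+\sqrt2\,r+\log r\bigr).
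\end{equation}
\end{lem}

The last term will be negligible, because otherwise the maximum at a later
time would be too large. Arguments of this kind are familiar; see, for
example, \cite{bramson78,abk11,ccsz}. We arrive at the following statement,
from which Theorem~\ref{uniform} follows by the usual Poisson approximation.

\begin{prop}\label{mean}
For every $x\in\R$, $\Lambda_{s,t}(x)\to\lambda(x)$ in probability as
$\min\{s,t-s\}\to\infty$.
\end{prop}

\section{Proofs}\label{proofs}

We begin with the monotonicity property, proved by the regression argument of
\cite{ylvisaker,cck}. Let $g_t(y)\defi(2\pi t)^{-1/2}\ee^{-y^2/2t}$.

\begin{lem}\label{density}
For $t>0$, $M(t)$ has a density $f_t=g_tG_t$, where $G_t$ is nondecreasing
and $0\le G_t\le\ee^t$.
\end{lem}

\begin{proof}
Condition on the genealogical tree, and label the particles in a way that
depends only on the tree. Then $(x_i(t))_{i\le n(t)}$ is a centered Gaussian
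vector with covariances $Q_{ij}=Q_{ij}(t)$. Almost surely $Q_{ij}<t$ for
$i\ne j$, so there are no ties. For each $i$, the variables
$R_{ij}\defi x_j(t)-(Q_{ij}/t)\,x_i(t)$, $j\le n(t)$, are uncorrelated with
$x_i(t)$, hence jointly independent of it. Particle $i$ is the maximal one if
and only if $R_{ij}\le(1-Q_{ij}/t)\,x_i(t)$ for all $j$. Summing over $i$ and
averaging over the tree, we obtain the density $g_tG_t$ with
\[
G_t(y)=\E\,\#\bigl\{i\le n(t):\ R_{ij}\le(1-Q_{ij}/t)\,y
\text{ for all }j\bigr\}.
\]
This is nondecreasing in $y$ since $Q_{ij}\le t$, and it is at most
$\E\,n(t)=\ee^t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{doubling}]
We prove \eqref{doublingeq} with the densities $f$ in place of the tails $v$;
the lemma follows by integration. Write $y=\sqrt2\,r+z$.

Suppose first that $z\le r^{2/3}$. Since $G_r(y)\le G_r(y+a)$ and
$\sqrt2a<\log2$, for large $r$
\[
f_r(y)\le\ee^{ay/r+a^2/2r}f_r(y+a)
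\le\ee^{\sqrt2a+ar^{-1/3}+a^2/2r}f_r(y+a)\le2f_r(y+a).
\]

For $z>r^{2/3}$ we need a crude lower bound on the density. By monotonicity
of $G_t$ and the Gaussian tail bound, for large $t$,
\[
\PP\bigl[m(t)<M(t)\le\sqrt2\,t\bigr]
\le G_t(\sqrt2\,t)\,\ee^{-m(t)^2/2t}
\le G_t(\sqrt2\,t)\,t^{3/2}\ee^{-t}.
\]
The left-hand side tends to $1-\omega(0)>0$. Using monotonicity once more,
we find $c>0$ such that, for large $t$ and all $w\ge0$,
\begin{equation}\label{lower}
f_t(\sqrt2\,t+w)\ge g_t(\sqrt2\,t+w)\,G_t(\sqrt2\,t)
\ge c\,t^{-2}\,\ee^{-\sqrt2w-w^2/2t}.
\end{equation}
Take $t=2r$ and $w=z+\log r$, so that $w^2\le\frac32z^2$ for large $r$. Since
also $f_r(y)\le\ee^rg_r(y)\le\ee^{-\sqrt2z-z^2/2r}$, we get
\[
\frac{f_r(y)}{f_{2r}(y+\sqrt2\,r+\log r)}
\le\frac4c\,r^{2+\sqrt2}\,\ee^{-z^2/8r}
\le\frac4c\,r^{2+\sqrt2}\,\ee^{-r^{1/3}/8}\le1
\]
for large $r$.
\end{proof}

Until the end of the proof of Theorem~\ref{uniform}, we put $r=t-s$, and
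limits are taken as $\min\{s,r\}\to\infty$ unless stated otherwise. We record
two simple facts. The first is that no single particle at time $s$ matters.
If $M'(r)$ is an independent copy of $M(r)$, then
\begin{equation}\label{small}
\E\max_{k\le n(s)}\rho_k(x)=\PP\bigl[M(s)+M'(r)>m(t)+x\bigr]\longrightarrow0 .
\end{equation}
Indeed, $M(s)-m(s)$ and $M'(r)-m(r)$ are tight by \eqref{wave}, while
$m(t)-m(s)-m(r)=\frac3{2\sqrt2}\log\frac{sr}{s+r}\to\infty$. The second is
that, for finitely many numbers $0\le\alpha_k\le\alpha\le1$,
\begin{equation}\label{product}
0\le\exp\Bigl(-\sum_k\alpha_k\Bigr)-\prod_k(1-\alpha_k)\le\alpha .
\end{equation}
To see this, let $\alpha<1$ and call the product $P$. From
$1-\alpha_k\le\ee^{-\alpha_k}\le(1-\alpha_k)^{1-\alpha_k}
\le(1-\alpha_k)^{1-\alpha}$ we see that the exponential lies between $P$ and
$P^{1-\alpha}$, and $P^{1-\alpha}\le(1-\alpha)P+\alpha$.

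We shall apply \eqref{product} to the identity
\begin{equation}\label{branching}
\PP[M(t)\le m(t)+x\mid\F_s]=\prod_{k\le n(s)}(1-\rho_k(x)).
\end{equation}
The next lemma is essentially the theorem of Lalley and Sellke \cite{ls}, and
the proof is theirs.

\begin{lem}\label{weak}
For $x\in\R$ and every bounded random variable $H$ determined by the BBM,
\[
\E\bigl[H\ee^{-\Lambda_{s,t}(x)}\bigr]\longrightarrow
\E\bigl[H\ee^{-\lambda(x)}\bigr].
\]
\end{lem}

\begin{proof}
By approximation in $L^1$, we may assume that $H$ is $\F_\ell$-measurable for
some $\ell$. By \eqref{small}--\eqref{branching}, the left-hand side is then
$\E[H;\,M(t)\le m(t)+x]+o(1)$. Fix $h\ge\ell$ and put
$y_k\defi\sqrt2\,h-x_k(h)$. Conditioning on $\F_h$, and using \eqref{wave}
and $m(t)-m(t-h)\to\sqrt2\,h$, we have
\[
\lim_{t\to\infty}\E[H;\,M(t)\le m(t)+x]
=\E\Bigl[H\prod_{k\le n(h)}\omega(x+y_k)\Bigr].
\]
Now let $h\to\infty$. By \eqref{wave}, $\min_ky_k\to\infty$ in probability.
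By \eqref{tail},
$-\log\omega(x+y)=(1+o(1))\,C\ee^{-\sqrt2x}\,y\,\ee^{-\sqrt2y}$ as
$y\to\infty$. Hence, by \eqref{deriv}, the product converges in probability
to $\ee^{-\lambda(x)}$, and bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Let $0<a<(\log2)/\sqrt2$. Apply Lemma~\ref{doubling} with
$y=m(t)+x-a-x_k(s)$ and sum over $k\le n(s)$. Since
$m(t)+\sqrt2\,r\ge m(t+r)$ and $(t+r)-s=2r$, we obtain, for large $r$,
\begin{equation}\label{summed}
\Lambda_{s,t}(x-a)\le2\Lambda_{s,t}(x)+R,\qquad
R\defi\Lambda_{s,t+r}(x-a+\log r).
\end{equation}
By the first inequality in \eqref{product}, by \eqref{branching} with $t+r$
in place of $t$, and by \eqref{wave},
\[
\E\,\ee^{-R}\ge\PP\bigl[M(t+r)\le m(t+r)+x-a+\log r\bigr]\longrightarrow1 .
\]
From \eqref{summed},
$\ee^{-2\Lambda_{s,t}(x)}\le\ee^{-\Lambda_{s,t}(x-a)}+(1-\ee^{-R})$.
Lemma~\ref{weak} with $H=1$ therefore gives
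\[
\limsup\E\,\ee^{-2\Lambda_{s,t}(x)}\le\E\,\ee^{-\lambda(x-a)}
=\E\exp\bigl(-\ee^{\sqrt2a}\lambda(x)\bigr).
\]
As $a\uparrow(\log2)/\sqrt2$, the right-hand side tends to
$\E\,\ee^{-2\lambda(x)}$. Expanding the square, and using Lemma~\ref{weak}
with $H=\ee^{-\lambda(x)}$ for the cross term, we conclude that
\[
\limsup\E\Bigl[\bigl(\ee^{-\Lambda_{s,t}(x)}-\ee^{-\lambda(x)}\bigr)^2\Bigr]
\le(1-2+1)\,\E\,\ee^{-2\lambda(x)}=0 .
\]
Since $\lambda(x)<\infty$ almost surely, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $b_1<\dots<b_N$, and let $\phi\ge0$ vanish on $(-\infty,b_1]$ and be
constant on each of the intervals $(b_1,b_2],\dots,(b_N,\infty)$. Write
$1-\ee^{-\phi}=\sum_ic_i1_{(b_i,\infty)}$ with $c_i\in\R$. By conditional
independence,
\[
\E\Bigl[\ee^{-\int\phi\,\dd\Theta_{s,t}}\Bigm|\F_s\Bigr]
=\prod_{k\le n(s)}(1-\alpha_k),\qquad
\alpha_k\defi\sum_ic_i\rho_k(b_i)\in[0,\rho_k(b_1)].
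\]
By Proposition~\ref{mean}, $\sum_k\alpha_k\to\sum_ic_i\lambda(b_i)$ in
probability. By \eqref{small} and \eqref{product}, the conditional
expectation thus converges in probability to
\[
\exp\Bigl(-\sum_ic_i\lambda(b_i)\Bigr)
=\exp\Bigl(-CZ\int\bigl(1-\ee^{-\phi(x)}\bigr)\sqrt2\,\ee^{-\sqrt2x}\,\dd x\Bigr)
=\E\Bigl[\ee^{-\int\phi\,\dd\Xi^0}\Bigm|Z\Bigr].
\]
Multiply by $\psi(Z(s))$, with $\psi$ bounded and continuous, and take
expectations. By \eqref{deriv},
\[
\E\Bigl[\psi(Z)\,\ee^{-\int\phi\,\dd\Theta_{s,t}}\Bigr]\longrightarrow
\E\Bigl[\psi(Z)\,\ee^{-\int\phi\,\dd\Xi^0}\Bigr].
\]
So the numbers of points in the intervals $(b_1,b_2],\dots,(b_N,\infty)$
converge in law, jointly with $Z$. This implies convergence of the point
processes; see \cite[Theorem 16.16]{kallenberg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $s=qt$ in Theorem~\ref{uniform} gives the first assertion. Taking
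$s=t-r_g$ gives, for any metric $d$ for convergence in law,
\[
\lim_{r_g\to\infty}\limsup_{t\to\infty}\,
d\bigl(\Xi^{(1-r_g/t)}(t),\Xi^0\bigr)=0 .
\]
This is \eqref{iterated} in the sense in which it is established in
\cite{abk12}. The inner limit in \eqref{iterated} does in fact exist, by
Lemma~\ref{inner} below.
\end{proof}

Lemma~\ref{inner} serves no other purpose. Its proof is standard (compare
\cite{bd,abk13}) and uses Bramson's version of \eqref{wave} for general
initial data \cite[Theorems A and B]{bramson83}, also recalled in
\cite{abk13}: \emph{if $u$ solves \eqref{kpp} with $0\le u(0,\cdot)\le1$, if
$\limsup_{y\to-\infty}u(0,y)<1$, and if $1-u(0,y)=O(\ee^{-\beta y})$ as
$y\to+\infty$ for some $\beta>\sqrt2$, then $u(t,m(t)+\cdot)$ converges
uniformly to a translate of $\omega$.}

\begin{lem}\label{inner}
For fixed $r>0$, $\Theta_{t-r,t}$ converges in law as $t\to\infty$.
\end{lem}

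\begin{proof}
As in \cite{abk11}, letting $K$ particles above $m(t)+b$ evolve for one more
unit of time shows that, for all $y$,
\[
\PP\bigl[\Theta_{t-r,t}(b,\infty)\ge K\bigr]
\le\PP[M(t+1)>m(t)+b+y]+\PP[M(1)\le y]^K .
\]
Choosing first $y$ and then $K$ large, we see that these counts are tight.

Let $\phi=\sum_{i\le N}a_i1_{(b_i,\infty)}$ with $a_i>0$, and let $u$ solve
\eqref{kpp} with $u(0,y)=\E\,\ee^{-\phi(M(r)-y)}$. Conditioning on $\F_{t-r}$
and using McKean's formula,
\[
\E\,\ee^{-\int\phi\,\dd\Theta_{t-r,t}}=u(t-r,m(t)).
\]
We have $u(0,y)\to\ee^{-\sum a_i}<1$ as $y\to-\infty$, and
$1-u(0,y)\le v_r(y+\min_ib_i)$ has Gaussian decay as $y\to+\infty$. Since
$m(t)-m(t-r)\to\sqrt2\,r$, Bramson's theorem shows that $u(t-r,m(t))$
converges. Thus the vectors $(\Theta_{t-r,t}(b_i,\infty))_{i\le N}$ converge
in law. The point processes are tight, and these limits determine the law of
any subsequential limit.
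\end{proof}

\begin{proof}[Proof of Corollary \ref{genealogy}]
Let $N_1\defi\Theta_{r_d,t}(y,\infty)$ and
$N_2\defi\Theta_{t-r_g,t}(y,\infty)$. These count the ancestors, at times
$r_d$ and $t-r_g$ respectively, of the particles above $m(t)+y$ at time $t$.
Hence $N_1\le N_2$, and the inequality is strict on the event in question.
For every $K$,
\[
\PP[N_1<N_2]\le\PP[N_1>K]
+\sum_{j=0}^K\bigl(\PP[N_1\le j]-\PP[N_2\le j]\bigr).
\]
By Theorem~\ref{uniform}, both $N_1$ and $N_2$ converge in law to
$\Xi^0(y,\infty)$ as $r_d,r_g\to\infty$, however $t>r_d+r_g$ is chosen. So
the sum vanishes in the limit, and it remains to let $K\to\infty$.
\end{proof}

\section{Open problems}\label{open}

\subsection{On the clusters}
Theorem~\ref{uniform} describes the cluster-extrema, but not the clusters,
whose limiting law was found in \cite{abbs,abk13}. Can the convergence of the
clusters also be derived from \eqref{wave}--\eqref{deriv} by an argument of
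comparable length? This would remove the use of general initial data in
Lemma~\ref{inner}.

\subsection{On non-Gaussian models}
Apart from \eqref{wave}--\eqref{deriv}, the Gaussian nature of BBM enters the
proof of Theorem~\ref{uniform} only through Lemma~\ref{doubling}. Is there an
equally direct proof of such an inequality for branching random walks with
non-lattice, non-Gaussian steps, where Lemma~\ref{density} is not available?

\end{document}
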